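\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}

\newcommand\fw{\mathord{+}}
\newcommand\bw{\mathord{-}}

\title{An asymptotic Gallai--Roy theorem\\ for almost all oriented paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that for large $k$, every oriented graph with chromatic number at least $k+k^{0.99}$ contains each oriented path of length $k$ that satisfies a mild local condition. The condition holds for all but an $e^{-\Omega(k^{0.01})}$ fraction of the orientations, and the bound is optimal up to the lower order term. In particular, Burr's conjecture, which asks for the bound $2k$, is true for almost all oriented paths.
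\end{abstract}

\section{Introduction}

The theorem of Gallai \cite{gallai} and Roy \cite{roy} says that every oriented graph with chromatic number larger than $k$ contains a directed path of length $k$. It is a long-standing problem to find the chromatic number that forces a path with any other prescribed orientation. In this paper, we solve this problem asymptotically for almost all orientations.

An \emph{oriented graph} is an orientation of a finite simple graph, and its \emph{chromatic number} $\chi$ is that of the underlying graph. The \emph{length} of a path is its number of edges. The \emph{pattern} of an oriented path $v_0v_1\ldots v_m$ is the word of $m$ signs whose $i$-th sign is $\fw$ if the $i$-th edge goes from $v_{i-1}$ to $v_i$, and $\bw$ otherwise. A \emph{block} is a maximal directed subpath, and a path is \emph{antidirected} if all its blocks have length one.

The central question in this area was posed by Burr in 1980.

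\begin{conjecture}[Burr \cite{burr}]\label{con:burr}
If $G$ is an oriented graph with $\chi(G)\ge 2k$, then $G$ contains all oriented trees with $k$ edges.
\end{conjecture}

Burr \cite{burr} proved this with $k^2$ in place of $2k$. Addario-Berry, Havet, Linhares Sales, Reed and Thomass\'e \cite{trees} roughly halved his bound, Bessy, Gon\c{c}alves and Reinald \cite{bgr} obtained $\mathcal{O}(k^{3/2})$, and recently Fan, Lu and Chen \cite{flc} obtained $\mathcal{O}(k\log k)$.

Conjecture~\ref{con:burr} is open even for paths, where much of the recent work concerns the antidirected orientation. Grzesik and Skrzypczyk \cite{gs} found the asymptotic semidegree threshold for antidirected paths, and deduced that chromatic number $2k+2\sqrt{k-3}$ forces them. Gao and Lo \cite{gaolo} then determined the semidegree threshold exactly. Conjecture~\ref{con:burr} is now known for all antidirected trees, as a consequence of the directed version of the Erd\H{o}s--S\'os conjecture, see \cite{frederickson, riordanscott}. These bounds on the chromatic number come from bounds on the number of edges. This approach cannot work for any other orientation, since a complete bipartite graph with all edges going from one side to the other has no directed path of length two.

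For paths, the truth is expected to be about half of Burr's bound. The following problem is usually attributed to Bondy. We refer to the survey of Stein \cite{survey} for background.

\begin{problem}\label{prob:paths}
Is there a constant $c$ such that every oriented graph $G$ with $\chi(G)\ge k+c$ contains all oriented paths of length $k$?
\end{problem}

The answer is positive when $G$ is a tournament, by the results of Thomason \cite{thomason} and of Havet and Thomass\'e \cite{ht}. It is also positive for paths with two blocks, as shown by Addario-Berry, Havet and Thomass\'e \cite{twoblocks}. To our knowledge, for general $G$ a bound of the form $(1+o(1))k$ has been known only for some paths with few blocks.

We prove such a bound for almost all paths. Call an oriented path of length $k$ \emph{rich} if every $\lceil k^{0.01}\rceil$ consecutive signs of its pattern contain each of the $2^9$ words of nine signs as a consecutive subword.

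\begin{theorem}\label{thm:main}
For all sufficiently large $k$, every oriented graph $G$ with $\chi(G)\ge k+k^{0.99}$ contains all rich paths of length $k$.
\end{theorem}

The leading term cannot be improved, because a tournament on $k$ vertices has no path of length $k$. The theorem also holds for digraphs, since deleting one of two opposite edges does not change the chromatic number.

A uniformly random orientation of a path of length $k$ fails to be rich with probability at most $2^9k(1-2^{-9})^{\lfloor k^{0.01}/9\rfloor}$. This gives the following.

\begin{corollary}\label{cor:almostall}
For all but an $e^{-\Omega(k^{0.01})}$ fraction of the orientations $P$ of a path of length $k$, the smallest chromatic number that forces a copy of $P$ is $k+\mathcal{O}(k^{0.99})$. In particular, Conjecture~\ref{con:burr} holds for almost all oriented paths.
\end{corollary}

Moreover, every long path is close to a rich one. It suffices to cut its pattern into intervals of $\lfloor k^{0.01}/2\rfloor$ signs and a remainder, and to overwrite the first $9\cdot 2^9$ signs of each interval by a list of all words of nine signs.

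\begin{corollary}\label{cor:close}
For all sufficiently large $k$, in any oriented path of length $k$ one can reverse $\mathcal{O}(k^{0.99})$ edges so that the resulting path is contained in every oriented graph with chromatic number at least $k+k^{0.99}$.
\end{corollary}

To prove Theorem~\ref{thm:main}, we colour an oriented graph not containing $P$ so that a vertex with a high colour starts a long part of $P$. As long as the uncoloured vertices cannot be split into few acyclic sets, we find among them a set that needs about $L$ colours and extends the path by $L$ edges, at whichever vertex the path enters it. The remaining acyclic sets are then coloured one after another. For a single acyclic set we peel off kernels, as in \cite{trees}. Lemma~\ref{lem:uphill} allows us to pass from one acyclic set to the next at a small cost.

\section{Auxiliary lemmas}

We write $N^+(v)$ and $N^-(v)$ for the sets of out-neighbours and in-neighbours of $v$. For a set $W$ of vertices, $\chi(W)$ is the chromatic number of the subgraph induced by $W$, and $W$ is \emph{acyclic} if this subgraph has no directed cycle.

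We start with two known facts. The second one is the existence of kernels in acyclic digraphs, and follows by choosing vertices greedily along a topological order or its reverse.

\begin{lemma}[Burr \cite{burr}]\label{lem:burr}
For $m\ge 2$, every oriented graph with chromatic number at least $m^2$ contains all oriented trees with $m$ edges.
\end{lemma}

\begin{lemma}\label{lem:kernel}
For every acyclic set $T$ and every sign $\sigma$ there is an independent set $L\subseteq T$ such that $N^\sigma(v)\cap L\ne\emptyset$ for all $v\in T\setminus L$.
\end{lemma}

The next lemma provides the dichotomy behind our colouring. Its proof uses depth-first search, a standard tool for finding long paths, see for instance \cite{bks}.

\begin{lemma}\label{lem:dfs}
Let $k$, $q$ and $b$ be positive integers, and let $G$ be an oriented graph that does not contain some oriented path of length $k$. Then at least one of the following holds.
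\begin{enumerate}[(i)]
\item The vertices of $G$ can be partitioned into at most $2(2q+\lceil k/q\rceil b)$ acyclic sets.
\item There are disjoint sets $W,H\subseteq V(G)$ such that $\chi(W)>b$, $|H|\le k$, and every vertex of $W$ has at least $q$ out-neighbours in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma_1\ldots\sigma_k$ be the pattern of a path not contained in $G$. We build a spanning rooted forest by a depth-first search. If the current vertex $v$ has depth $i$ and $N^{\sigma_{i+1}}(v)$ contains an undiscovered vertex, then we discover such a vertex, make it a child of $v$ and move to it. Otherwise we declare $v$ finished and return to its parent. When a root is finished, any undiscovered vertex becomes a new root, of depth $0$. No vertex reaches depth $k$, as its branch would have pattern $\sigma_1\ldots\sigma_k$.

For each sign $\sigma$, let $V_\sigma$ be the set of vertices whose depth $i$ satisfies $\sigma_{i+1}=\sigma$. Call an edge of $G$ \emph{upward} if it goes from a vertex to one of its ancestors. We claim that every directed cycle inside $V_+$ or inside $V_-$ has an upward edge. For a cycle in $V_+$, consider its vertex $v$ that is finished first. At that moment the out-neighbour of $v$ on the cycle is discovered but not finished, so it is an ancestor of $v$. For a cycle in $V_-$, consider its vertex $v$ that is discovered first. The in-neighbour of $v$ on the cycle is discovered later, but before $v$ is finished, so it is a descendant of $v$.

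Let $\Gamma$ be the graph formed by the upward edges. By the previous paragraph, $V(G)$ can be partitioned into at most $2\chi(\Gamma)$ acyclic sets. So it is enough to show that $\chi(\Gamma)\le 2q+\lceil k/q\rceil b$ if (ii) fails.

The vertices sending fewer than $2q$ upward edges can be coloured in $\Gamma$ with $2q$ colours, greedily in order of increasing depth. Split the other vertices into $\lceil k/q\rceil$ slices, where slice $i$ consists of those with depth in $[iq,(i+1)q)$. For a vertex $z$ of depth $iq$, let $W_z$ be the part of slice $i$ in the subtree rooted at $z$, and let $H_z$ be the set of proper ancestors of $z$. Then $|H_z|\le k$, and every vertex of $W_z$ has at least $q$ out-neighbours in $H_z$. Since (ii) fails, $\chi(W_z)\le b$. No edge of $\Gamma$ joins two different sets $W_z$ in the same slice, so $b$ colours suffice for each slice.
\end{proof}

In case (ii), we will shrink $H$ so that it has several common in-neighbours.

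\begin{lemma}\label{lem:common}
Let $0<\delta\le 1$, and let $W$ and $H$ be disjoint non-empty sets of vertices such that every vertex of $W$ has at least $\delta|H|$ out-neighbours in $H$. For any function $\tau\colon W\to\mathbb{Z}$ there are $u\in W$, $W'\subseteq W\setminus\{u\}$ and $H'\subseteq H\cap N^+(u)$ such that
\[
|H'|\ge\delta|H|,\qquad \chi(W')\ge\tfrac12\delta\chi(W)-1,
\]
and every $w\in W'$ satisfies $\tau(w)\ge\tau(u)$ and has at least $\frac12\delta|H'|$ out-neighbours in $H'$.
\end{lemma}

\begin{proof}
Let $d=\lceil\delta|H|\rceil$, and for each $w\in W$ fix a set $H_w\subseteq H\cap N^+(w)$ of size $d$. Go through $W$ in order of non-decreasing $\tau$, and select $w$ if $|H_w\cap H_u|<\frac12\delta d$ for all previously selected $u$. If $n=\lceil 2/\delta\rceil$ vertices were selected, the union of their sets would have size at least
\[
nd-\binom n2\frac{\delta d}{2}>\frac{nd}{2}\ge|H|,
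\]
which is impossible. So fewer than $2/\delta$ vertices are selected.

Assign every other vertex $w$ to an earlier selected vertex $u$ with $|H_w\cap H_u|\ge\frac12\delta d$. For some selected $u$, the set $W'$ of vertices assigned to $u$ satisfies $\chi(W'\cup\{u\})\ge\frac12\delta\chi(W)$. It remains to take $H'=H_u$.
\end{proof}

The last lemma says that, outside a set of small chromatic number, one can follow any short pattern ending with $\fw\bw$ without decreasing a given function. The use of dyadic intervals in its proof adapts the classical colouring of shift graphs \cite{eh}.

\begin{lemma}\label{lem:uphill}
Let $m\ge2$, let $G$ be an oriented graph, and let $\tau\colon V(G)\to\{0,1,\ldots,K\}$. There is a set $C\subseteq V(G)$ with $\chi(C)\le 8m^3\lceil\log_2(K+2)\rceil$ such that the following holds. For every $v\notin C$ and every word of at most $m$ signs ending with $\fw\bw$, there is a path with this pattern from $v$ to a vertex $x$ with $\tau(x)\ge\tau(v)$.
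\end{lemma}

\begin{proof}
We define functions $f_0,\ldots,f_m$ from $V(G)$ to $\{0,\ldots,K+1\}$, starting with $f_0=\tau+1$. Given $f_{i-1}$ and a sign $\sigma$, let $f_i^\sigma(v)$ be the $m$-th largest value of $f_{i-1}$ on $N^\sigma(v)$, counted with multiplicity, or $0$ if $|N^\sigma(v)|<m$. Put
\[
f_1=f_1^-,\qquad f_2=f_2^+,\qquad f_i=\min\{f_i^+,f_i^-\}\quad\text{for } i\ge3.
\]
Let $C$ be the set of vertices $v$ such that $f_i(v)<f_0(v)$ for some $i$ with $2\le i\le m$.

Let $v\notin C$, and consider a word $\sigma_i\ldots\sigma_2\sigma_1$ with $i\le m$ and $\sigma_2\sigma_1=\fw\bw$. We choose distinct vertices $v_i=v,v_{i-1},\ldots,v_0$ with $v_{j-1}\in N^{\sigma_j}(v_j)$, maintaining $f_j(v_j)\ge f_0(v)$. This inequality holds for $j=i$. If it holds for some $j\ge1$, then, as $f_0(v)\ge1$, at least $m$ vertices $w\in N^{\sigma_j}(v_j)$ satisfy $f_{j-1}(w)\ge f_0(v)$. At most $m-1$ of them have been used, so we can continue. At the end $\tau(v_0)\ge\tau(v)$, as required.

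It remains to colour $C$. For every vertex $v$, sign $\sigma$ and $1\le i\le m$, mark the edges joining $v$ to the vertices $w\in N^\sigma(v)$ with $f_{i-1}(w)>f_i^\sigma(v)$. Each vertex marks fewer than $2m^2$ edges, so the graph of marked edges is $(4m^2-1)$-degenerate and has a proper colouring $\psi$ with $4m^2$ colours. An unmarked edge from $u$ to $v$ satisfies
\begin{equation}\label{eq:unmarked}
f_{i-1}(v)\le f_i^+(u)\quad\text{and}\quad f_{i-1}(u)\le f_i^-(v)\qquad\text{for all } 1\le i\le m.
\end{equation}

A \emph{dyadic interval} is a set of integers of the form $[a2^e,(a+1)2^e)$ with integers $a,e\ge0$. For $v\in C$ fix $i\ge2$ with $f_i(v)<f_0(v)$, and let $I(v)$ be the smallest dyadic interval containing $f_0(v),\ldots,f_i(v)$. Both halves of $I(v)$ contain a term of this sequence. Since $f_i(v)<f_0(v)$, the sequence cannot start in the lower half and end in the upper half. Hence there is an index $j=j(v)\le i$ such that $f_{j-1}(v)$ is in the upper half and $f_j(v)$ is in the lower half. Choose a sign $\sigma(v)$ with $f_j(v)=f_j^{\sigma(v)}(v)$, and give $v$ the colour
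\[
\bigl(\psi(v),\,|I(v)|,\,j(v),\,\sigma(v)\bigr).
\]
This uses at most $4m^2\cdot\lceil\log_2(K+2)\rceil\cdot m\cdot2$ colours.

Suppose that an edge goes from $u$ to $v$, where $u,v\in C$ have the same colour. The edge is unmarked, so \eqref{eq:unmarked} gives $f_0(u)\le f_1(v)\le f_2(u)$. Thus $f_1(v)\in I(u)\cap I(v)$. Dyadic intervals of the same size are equal or disjoint, so $I(u)=I(v)$. Let $j$ and $\sigma$ be the common index and sign of $u$ and $v$. Then $f_{j-1}(u)$ and $f_{j-1}(v)$ lie in the upper half of this interval, while $f_j^\sigma(u)$ and $f_j^\sigma(v)$ lie in its lower half. For either value of $\sigma$ this contradicts \eqref{eq:unmarked}.
\end{proof}

\section{Main proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k$ be large, let $P$ be a rich path of length $k$, and let $G$ be an oriented graph not containing $P$. We will colour $G$ with fewer than $k+k^{0.99}$ colours. Put
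\[
h=\lceil k^{0.01}\rceil,\qquad \lambda=27h,\qquad K=\lceil k/\lambda\rceil,\qquad M=\lceil k^{1/3}\rceil,\qquad \delta=k^{-0.042},
\]
and
\[
q=\lceil\delta k\rceil,\qquad b=\lceil\delta^2k\rceil,\qquad r=2(2q+\lceil k/q\rceil b)=\mathcal{O}(k^{0.958}).
\]

Write the pattern of $P$ as $s_ks_{k-1}\ldots s_1$, and define $s_i$ for all integers $i$ by $s_{i+k}=s_i$. We view this as an infinite oriented path whose vertices, called \emph{positions}, are the integers, and in which the step from $i$ to $i-1$ has sign $s_i$. For $i\ge j$, let $P[i,j]$ be its subpath from $i$ to $j$. Patterns are always read in the direction of decreasing positions. Note that $G$ contains no copy of $P[i,0]$ with $i\ge k$.

For an integer $j$, \emph{window} $j$ consists of the positions $(j-1)\lambda+1,\ldots,j\lambda$. Any $3h$ consecutive positions span $h$ consecutive signs of one copy of $P$, so they contain every pattern of length at most nine. Therefore, in each window we can fix nine vertex-disjoint subpaths as follows. One of them, called the \emph{switch}, has pattern $\fw\bw\fw\bw$. The other eight are called \emph{ports}. There is one port for each triple $(\alpha,\sigma,\beta)$ with
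\[
\alpha\in\{\fw\bw\fw\bw,\ \fw\bw\fw\},\qquad \sigma\in\{\fw,\bw\},\qquad \beta\in\{\fw\bw\fw\bw,\ \bw\fw\bw\},
\]
and its pattern is the concatenation $\alpha\sigma\beta$. Let $a_j(\alpha,\sigma,\beta)$ be the position reached by the step $\sigma$ of this port in window $j$.

We process the vertices of $G$ in steps, and denote by $X$ the set of vertices processed so far. Each processed vertex is either \emph{discarded} or \emph{labelled}. A labelled vertex $y$ has a positive integer colour $c(y)$, an integer \emph{level} $\ell(y)\ge0$, and a word $\beta(y)\in\{\fw\bw\fw\bw,\ \bw\fw\bw\}$. We ensure that $c$ is a proper colouring of the labelled vertices, and that each of them has the following property.
\begin{itemize}
\item[$(\ast)$] For all $1\le j\le\ell(y)$ and all $\alpha$ and $\sigma$, there is a copy of $P[a_j(\alpha,\sigma,\beta(y)),0]$ in $G[X]$ that starts at $y$.
\end{itemize}
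This property is preserved when $X$ grows. It implies that $(\ell(y)-1)\lambda<k$, so all levels are at most $K$.

At the beginning of each step, for $v\notin X$ let $\tau(v)$ be the largest level of a labelled neighbour of $v$, or $0$ if there is no such neighbour. If $\tau(v)\ge1$, fix a labelled neighbour $y$ of level $\tau(v)$, let $\sigma$ be the sign with $y\in N^\sigma(v)$, and call $(\sigma,\beta(y))$ the \emph{type} of $v$. Vertices with $\tau(v)=0$ get any one of the four types. From $(\ast)$ we obtain the following.
\begin{itemize}
\item[$(\ast\ast)$] If $v\notin X$ has type $(\sigma,\beta)$, then for all $1\le j\le\tau(v)$ and both choices of $\alpha$, there is a copy of $P[a_j(\alpha,\sigma,\beta)+1,0]$ that starts at $v$ and has all its other vertices in $X$.
\end{itemize}

In the first stage no vertex is discarded, all levels are multiples of $M$, and
\begin{equation}\label{eq:stage1}
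c(y)\le\ell(y)(\lambda+1)\qquad\text{for all } y\in X.
\end{equation}
We start with $X=\emptyset$, and repeat the step described below for as long as $V(G)\setminus X$ cannot be partitioned into at most $r$ acyclic sets.

\begin{claim}\label{cla:sets}
There are disjoint sets $U,W,H\subseteq V(G)\setminus X$ with the following properties.
\begin{enumerate}[(i)]
\item $|U|=5$, $\chi(W)\ge k^{0.7}$ and $|H|\ge k^{0.7}$.
\item $H\subseteq N^+(u)$ for all $u\in U$, and every vertex of $W$ has at least $\delta|H|/64$ out-neighbours in $H$.
\item The maximum of $\tau$ on $U\cup W\cup H$ is attained at two distinct vertices $x_1,x_2\in W\cup H$.
\end{enumerate}
\end{claim}

\begin{proof}
Lemma~\ref{lem:dfs}, applied to $G-X$, gives disjoint sets $W$ and $H$ such that $\chi(W)\ge\delta^2k$, $|H|\ge\delta k$, and every vertex of $W$ has at least $\delta|H|$ out-neighbours in $H$. Apply Lemma~\ref{lem:common} five times, with parameters $\delta,\delta/2,\ldots,\delta/16$, each time replacing $W$ and $H$ by $W'$ and $H'$. Let $U$ consist of the five vertices $u$ obtained. Then $H\subseteq N^+(u)$ and $\tau(u)\le\tau(w)$ for all $u\in U$ and $w\in W$. Moreover,
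\[
\chi(W)\ge2^{-15}\delta^7k-5,\qquad |H|\ge2^{-10}\delta^6k,
\]
and every vertex of $W$ has at least $\delta|H|/32\ge2^{-15}\delta^7k$ out-neighbours in $H$. As $\delta^7k=k^{0.706}$, all three lower bounds exceed $2k^{0.7}$.

The function $\tau$ takes at most $K/M+1\le k^{2/3}$ values. Remove from $W\cup H$ every vertex whose value of $\tau$ is not shared by another vertex of $W\cup H$. This removes at most $k^{2/3}$ vertices, so (i) and (ii) hold. Now every value of $\tau$ on $W\cup H$ is attained at least twice, and no value on $U$ exceeds those on $W$. This gives (iii).
\end{proof}

Let $t=\tau(x_1)=\tau(x_2)$. Since $((M+3)\lambda)^2=o(k^{0.7})$, by Lemma~\ref{lem:burr} the set $W\setminus\{x_1,x_2\}$ contains a copy $Q$ of the subpath formed by windows $t-1,t,\ldots,t+M+1$. It has $(M+3)\lambda$ vertices.

In the rest of $W\setminus\{x_1,x_2\}$ take two disjoint sets, each of chromatic number exactly $9\lambda^2$. By Lemma~\ref{lem:burr}, each of them contains a copy of $P[i+3\lambda,i]$ for every $i$. These paths have at most $k$ different patterns. Keeping one copy of each pattern, we get disjoint sets $R_1$ and $R_2$ that still contain all these paths, and satisfy $\chi(R_i)\le9\lambda^2$ and $|R_i|\le k(3\lambda+1)$.

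Next, choose $Z\subseteq H$ with $|Z|\le k^{0.1}$ such that every vertex of
\[
V(Q)\cup R_1\cup R_2\cup(\{x_1,x_2\}\cap W)
\]
has at least ten out-neighbours in $Z$. To find $Z$, include each vertex of $H$ independently with probability $k^{0.09}/|H|$. Each of the at most $k^2$ vertices above expects at least $k^{0.048}/64$ out-neighbours in $Z$, so Chernoff's inequality and the union bound show that a suitable choice exists. The vertices of $U$ then also have at least ten out-neighbours in $Z$.

The set processed in this step is
\[
B=V(Q)\cup R_1\cup R_2\cup Z\cup U\cup\{x_1,x_2\}.
\]
Every $y\in B$ gets level $t+M$. We put $\beta(y)=\bw\fw\bw$ if $y\in H$, and $\beta(y)=\fw\bw\fw\bw$ otherwise. We have
\[
\chi(B)\le(M+3)\lambda+18\lambda^2+k^{0.1}+7\le M(\lambda+1),
\]
so we can colour $B$ properly with the integers in $\bigl(t(\lambda+1),(t+M)(\lambda+1)\bigr]$. All neighbours of $B$ in $X$ have level at most $t$, so by \eqref{eq:stage1} their colours are at most $t(\lambda+1)$. Thus the colouring remains proper, and \eqref{eq:stage1} also holds on $B$.

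\begin{claim}\label{cla:route}
Every $y\in B$ satisfies $(\ast)$ with $X\cup B$ in place of $X$.
\end{claim}

\begin{proof}
Fix $1\le j\le t+M$ and a position $a=a_j(\alpha,\sigma,\beta(y))$. Let $j'=\min\{t,j-1\}$. Choose $x\in\{x_1,x_2\}$ different from $y$, and $R\in\{R_1,R_2\}$ not containing $y$.

By a \emph{link} we mean a path of one of the forms
\[
v\to z\leftarrow u\to z'\leftarrow v',\qquad\quad v\to z\leftarrow u\to w,\qquad\quad w\leftarrow u\to z\leftarrow v,
\]
where $v,v'\in B\setminus H$, $w\in B\cap H$, $u\in U$ and $z,z'\in Z$. Their patterns are $\fw\bw\fw\bw$, $\fw\bw\fw$ and $\bw\fw\bw$, respectively. We will use at most four links, all with prescribed ends in $(B\cap W)\cup\{x,y\}$. Their interiors lie in $U\cup Z$, and together need at most four vertices of $U$ and eight vertices of $Z$. Recall that $|U|=5$, $x\notin U$, all edges from $U$ to $H$ are present, and every vertex of $B\setminus H$ has at least ten out-neighbours in $Z$. Hence the interiors can be chosen greedily so that they are pairwise disjoint and avoid $x$ and $y$.

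We first find a copy $F$ of the subpath formed by windows $j',\ldots,j$ in $B\setminus\{x,y\}$, which lies in $W$ apart from the interiors of at most two links placed on switches. If $j\le t$, then only two windows are involved, and we take $F$ in $R$. Suppose that $j>t$, so that $j'=t$. If the corresponding part of $Q$ avoids $y$, we take it as $F$.

Otherwise, $y$ lies on $Q$ in a window $i$ with $t\le i\le j$. Take a copy $Q'$ of windows $i-1,i,i+1$ in $R$. Follow $Q$ down to the first position of the switch in window $i+1$, and use a link on this switch to move to $Q'$. Follow $Q'$ down to the first position of the switch in window $i-1$, use a second link to return to $Q$, and continue along $Q$. The resulting path has the same pattern as $Q$ and avoids $y$. Its part in windows $j',\ldots,j$ is the required $F$.

Ports are disjoint from switches, so every vertex of $F$ at a position of a port lies in $W$. Delete the vertices of $F$ above position $a-|\beta(y)|$, where $|\cdot|$ denotes the length of a word. Put $y$ at position $a$, and join it to the first remaining vertex of $F$ by a link with pattern $\beta(y)$. If $j'=0$, then the resulting path passes through position $0$, and we stop there.

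If $j'\ge1$, let $(\sigma',\beta')$ be the type of $x$. Put $\alpha'=\fw\bw\fw$ if $x\in H$, and $\alpha'=\fw\bw\fw\bw$ otherwise, and let $a'=a_{j'}(\alpha',\sigma',\beta')+1$. Delete the vertices of $F$ below position $a'+|\alpha'|$. Put $x$ at position $a'$, and join the last remaining vertex of $F$ to $x$ by a link with pattern $\alpha'$. As $j'<j$, this does not interfere with the previous link. We now have a copy of $P[a,a']$ in $B$ from $y$ to $x$. Since $j'\le t=\tau(x)$, by $(\ast\ast)$ it extends through $X$ to a copy of $P[a,0]$.
\end{proof}

We add $B$ to $X$, which completes the step. The set $X$ grows at each step, so the first stage ends. The remaining vertices can then be partitioned into acyclic sets $A_1,\ldots,A_r$, some of which may be empty.

In the second stage we process these sets one at a time. After $A_1,\ldots,A_g$ have been processed, every labelled vertex $y$ will satisfy
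\begin{equation}\label{eq:stage2}
c(y)\le(\ell(y)+1)\lambda+K+2\lambda g.
\end{equation}
For $g=0$ this follows from \eqref{eq:stage1} and $\ell(y)\le K$.

\begin{claim}\label{cla:acyclic}
For each $1\le g\le r$, we can process $A_g$ so that the colouring remains proper, $(\ast)$ and \eqref{eq:stage2} hold, and the discarded part of $A_g$ has chromatic number $\mathcal{O}(\lambda^3\log k)$.
\end{claim}

\begin{proof}
Here $X$, $\tau$ and the types refer to the moment just before $A_g$ is processed. Split $A_g$ into four classes according to type, and apply Lemma~\ref{lem:uphill} with $m=2\lambda$ to the subgraph induced by each class. We discard the union $C$ of the four resulting sets, which satisfies $\chi(C)=\mathcal{O}(\lambda^3\log k)$. Let $A=A_g\setminus C$.

For $v\in A$ of type $(\sigma,\beta)$, let $p(v)=a_{\tau(v)}(\fw\bw\fw\bw,\sigma,\beta)+1$ if $\tau(v)\ge1$, and let $p(v)=0$ otherwise. In both cases $p(v)$ lies in window $\tau(v)$. Also, $v$ starts a copy of $P[p(v),0]$ whose other vertices lie in $X$. This is trivial if $\tau(v)=0$, and follows from $(\ast\ast)$ otherwise. In particular, $p(v)<k$.

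For $i=0,1,\ldots,k$ in turn, let
\[
T_i=\{v\in A: p(v)\le i\}\setminus(L_0\cup\ldots\cup L_{i-1}),
\]
and let $L_i\subseteq T_i$ be the independent set given by Lemma~\ref{lem:kernel} for the sign $s_{i+1}$. We show by induction that every $v\in T_i$ starts a copy of $P[i,0]$ whose other vertices lie in $X\cup L_0\cup\ldots\cup L_{i-1}$. We already know this if $p(v)=i$. Otherwise $v\in T_{i-1}\setminus L_{i-1}$, so there is a vertex $w\in N^{s_i}(v)\cap L_{i-1}$, and we put $v$ in front of the copy of $P[i-1,0]$ starting at $w$.

It follows that $T_k=\emptyset$, so every $v\in A$ lies in a unique set $L_{i(v)}$. Moreover, $v\in T_i$ whenever $p(v)\le i\le i(v)$. We label $v$ by
\[
c(v)=i(v)+K+2\lambda g,\qquad \ell(v)=\max\bigl\{\tau(v),\lfloor i(v)/\lambda\rfloor\bigr\},\qquad \beta(v)=\fw\bw\fw\bw.
\]
As $i(v)<(\ell(v)+1)\lambda$, inequality \eqref{eq:stage2} holds. Adjacent vertices of $A$ get different colours, because the sets $L_i$ are independent. If $y\in X$ is a labelled neighbour of $v$, then $i(v)\ge p(v)>(\tau(v)-1)\lambda\ge(\ell(y)-1)\lambda$. So \eqref{eq:stage2} for $g-1$ gives
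\[
c(v)>(\ell(y)+1)\lambda+K+2\lambda(g-1)\ge c(y).
\]
Hence the colouring is proper.

It remains to verify $(\ast)$ for $v$ in $X\cup A_g$. We show that $v$ starts a copy of $P[a,0]$ in this set for every position $a$ in a window $j$ with $1\le j\le\ell(v)$.

If $j>\tau(v)$, then $p(v)\le a\le i(v)$. Thus $v\in T_a$, and the copy was found above.

If $j=1$, append $\fw\bw$ to the pattern of $P[a,0]$. Since $v\notin C$, there is a path in $A_g$ with this pattern starting at $v$, and we delete its last two vertices.

Finally, suppose that $2\le j\le\tau(v)$. Let $(\sigma,\beta)$ be the type of $v$, and put $a'=a_{j-1}(\fw\bw\fw\bw,\sigma,\beta)+1$. The pattern of $P[a,a']$ has at most $2\lambda$ signs and ends with $\fw\bw$. Since $v\notin C$, there is a copy of $P[a,a']$ in $A_g$ from $v$ to a vertex $x$ of the same type with $\tau(x)\ge\tau(v)\ge j-1$. By $(\ast\ast)$ applied to $x$, it extends through $X$ to a copy of $P[a,0]$.
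\end{proof}

After the second stage all vertices are processed. By \eqref{eq:stage2}, the labelled vertices use at most $(K+1)\lambda+K+2\lambda r$ colours. We colour the discarded part of each $A_g$ with its own new colours. Since $K\lambda\le k+\lambda$, we conclude that
\[
\chi(G)\le k+K+\mathcal{O}(r\lambda^3\log k)\le k+\tfrac1{27}k^{0.99}+\mathcal{O}(k^{0.988}\log k)<k+k^{0.99}.
\]
This proves Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}

We did not optimise the exponents in Theorem~\ref{thm:main}. Richness was used only to find the switch and the eight ports in each window. Each of these nine patterns is alternating, except possibly for one block of length two or three.

Theorem~\ref{thm:main} does not settle Problem~\ref{prob:paths}: the error term is not constant, and some orientations are not covered, among them antidirected paths and paths with very long blocks. The restriction on the orientation comes from the fact that any edge between a new vertex and a labelled one may force a higher colour. The path must then be able to use this edge, whatever its direction and whichever vertices it joins, and this is what the ports guarantee. The natural next step is to prove the bound $(1+o(1))k$ for all oriented paths of length $k$.

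\begin{thebibliography}{99}

\bibitem{trees}
L.~Addario-Berry, F.~Havet, C.~Linhares Sales, B.~Reed, and S.~Thomass\'e.
\newblock Oriented trees in digraphs.
\newblock {\em Discrete Mathematics}, 313:967--974, 2013.

\bibitem{twoblocks}
L.~Addario-Berry, F.~Havet, and S.~Thomass\'e.
\newblock Paths with two blocks in $n$-chromatic digraphs.
\newblock {\em Journal of Combinatorial Theory, Series B}, 97:620--626, 2007.

\bibitem{bks}
I.~Ben-Eliezer, M.~Krivelevich, and B.~Sudakov.
\newblock The size Ramsey number of a directed path.
\newblock {\em Journal of Combinatorial Theory, Series B}, 102:743--755, 2012.

\bibitem{bgr}
S.~Bessy, D.~Gon\c{c}alves, and A.~Reinald.
\newblock Oriented trees in $O(k\sqrt{k})$-chromatic digraphs, a subquadratic bound for Burr's conjecture.
\newblock {\em Journal of Combinatorial Theory, Series B}, 182:106--125, doi:10.1016/j.jctb.2026.09.007.

\bibitem{burr}
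S.~A. Burr.
\newblock Subtrees of directed graphs and hypergraphs.
\newblock {\em Congressus Numerantium}, 28:227--239, 1980.

\bibitem{eh}
P.~Erd\H{o}s and A.~Hajnal.
\newblock On chromatic number of infinite graphs.
\newblock In {\em Theory of Graphs (Tihany, 1966)}, pages 83--98. Academic Press, 1968.

\bibitem{flc}
L.~Fan, J.~Lu, and Y.~Chen.
\newblock A near-linear upper bound for Burr's conjecture.
\newblock {\em arXiv:2609.18175}, 2026.

\bibitem{frederickson}
B.~Frederickson.
\newblock Erd\H{o}s--S\'os via random cyclic orderings.
\newblock {\em arXiv:2609.21159}, 2026.

\bibitem{gallai}
T.~Gallai.
\newblock On directed paths and circuits.
\newblock In {\em Theory of Graphs (Tihany, 1966)}, pages 115--118. Academic Press, 1968.

\bibitem{gaolo}
Y.~Gao and A.~Lo.
\newblock Long antipaths in oriented graphs.
\newblock {\em arXiv:2607.24738}, 2026.

\bibitem{gs}
A.~Grzesik and M.~Skrzypczyk.
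\newblock Antidirected paths in oriented graphs.
\newblock {\em arXiv:2506.11866}, 2025.

\bibitem{ht}
F.~Havet and S.~Thomass\'e.
\newblock Oriented Hamiltonian paths in tournaments: a proof of Rosenfeld's conjecture.
\newblock {\em Journal of Combinatorial Theory, Series B}, 78:243--273, 2000.

\bibitem{riordanscott}
O.~Riordan and A.~Scott.
\newblock A short proof of the Erd\H{o}s--S\'os Conjecture.
\newblock {\em arXiv:2609.15893}, 2026.

\bibitem{roy}
B.~Roy.
\newblock Nombre chromatique et plus longs chemins d'un graphe.
\newblock {\em Revue Fran\c{c}aise d'Informatique et de Recherche Op\'erationnelle}, 1:129--132, 1967.

\bibitem{survey}
M.~Stein.
\newblock Oriented trees and paths in digraphs.
\newblock {\em arXiv:2310.18719}, 2023.

\bibitem{thomason}
A.~Thomason.
\newblock Paths and cycles in tournaments.
\newblock {\em Transactions of the American Mathematical Society}, 296:167--180, 1986.

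\end{thebibliography}

\end{document}
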